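# Parabolic decay with scale-critical drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kukavica and Xu proved a double exponential lower bound for the $L^2$ norm of solutions of $\partial_tu-\Delta u=vu+w\cdot\nabla u$ on $\mathbb R^n$ when the drift $w$ is bounded. We extend it to drifts in the scale-invariant spaces $L^r_tL^q_x$, $2/r+n/q=1$, with $q>n+2-\frac4{n-1}$. For $n=3$ this is the whole Ladyzhenskaya–Prodi–Serrin range $3<q\le\infty$. We also show that double exponential decay is impossible when $w\in L^\infty_tL^q_x$ with $q$ finite and in this range. For $q\ge n+3$ the lower bound is $\exp(-Ct^{q-n})$, and the exponent $q-n$ is optimal for systems.

## 1. Introduction

Let $n\ge3$ and $P=\partial_t-\Delta$. Write $L^rL^q=L^r_tL^q_x$, and let $\|u(t)\|$ be the norm in $L^2(\mathbb R^n)$. A *solution* on a time interval $I$ is a function $u\in C(I;L^2)\cap L^2_{\rm loc}(I;H^1)$ with values in $\mathbb C^d$ such that $Pu$ is locally integrable and
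$$|Pu|\le V|u|+W|\nabla u|.$$
This includes the equation $Pu=vu+w\cdot\nabla u$ with complex coefficients. All coefficients $V,W,V_i,W_j$ below are nonnegative.

### Known results

The Dirichlet quotient method of Agmon and Nirenberg [AN] gives a double exponential lower bound for bounded coefficients; see also [MD]. It allows $W\in L^2L^\infty$, but needs boundedness in $x$. Rowan [R] showed that this rate is attained on the torus.

For singular potentials and $W=0$, Kukavica [K] proved backward uniqueness. Kukavica and Xu [KX1] then proved $\|u(t)\|\ge ce^{-Ct^2}$ for $V\in L^\infty L^p$, $p>n/2$.

The best lower bound with drift that I know of is [KX2, Theorems 2.1 and 3.1]. It is double exponential. It assumes $W\in L^\infty_{t,x}$, and that $V$ is small in $L^\infty L^{n/2}$ or lies in $L^\infty L^p$ with $p>n/2$.

For singular drifts there are results on spatial unique continuation. Kukavica and Le [KL] bound vanishing orders for $W\in L^\infty L^q$, $q>2n$. Koch and Tataru [KT] treat $W\in L^{n+2}_{t,x}$ under a dyadic summability condition. They name $L^2L^\infty+L^\infty L^n$ as the class suggested by scaling, and state that they are unable to use mixed norms for the drift.

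### New results

Put
$$q_n=n+2-\frac4{n-1},\qquad\text{so that } q_3=3.$$

**Theorem 1.** Let $q_n<q_j\le\infty$ and $2/r_j+n/q_j=1$ for $1\le j\le J$. There are $\varepsilon>0$ and $C>1$, depending only on $n,d,q_1,\dots,q_J$, with the following property. Let $u$ be a solution with $V=V_0+V_1$ and $W=\sum_jW_j$, where
$$\|V_0\|_{L^\infty L^{n/2}}\le\varepsilon,\qquad \Lambda(t):=\|V_1(t)\|_{L^\infty}+\sum_j\|W_j(t)\|_{L^{q_j}}^{r_j}\in L^1_{\rm loc}(I).$$
Let $t_1<t_2<t_3$ lie in $I$, with $u(t_2)\ne0$. Choose $0<H\le t_2-t_1$ so that $\int\Lambda\le\varepsilon$ over every subinterval of $[t_1,t_3]$ of length at most $H$. Then
$$\|u(t_3)\|\ge\|u(t_2)\|\exp\left[-C^{1+(t_3-t_2)/H}\left(1+\log_+\frac{\|u(t_1)\|}{\|u(t_2)\|}+\int_{t_1}^{t_2}\Lambda\right)\right].$$
In particular, backward uniqueness holds in this class.

A potential in $L^\infty L^p$, $p>n/2$, is the sum of a small $V_0$ and a bounded $V_1$. So the case of bounded $W$ recovers both theorems of [KX2], up to the values of the constants. The example in [KX2] shows that the double exponential form cannot be improved for the whole class. For finite $q$ it can.

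**Theorem 2.** Let $u$ be a solution on $[0,\infty)$ with $u(0)\ne0$. Then there are $c,C>0$ such that $\|u(t)\|\ge c\exp(-Ct^\gamma)$ for all $t\ge0$, in each of the following cases.

(a) $W\in L^\infty L^q$ with $q_n<q<\infty$, and
$$\gamma=q-n\ \text{ if }q\ge n+3,\qquad \gamma>\frac{(n+3)(q-n)}{(n-1)(q-q_n)}\ \text{ if }q<n+3.$$
Here $V=V_0+V_1$, where $V_1$ is bounded and $\|V_0\|_{L^\infty L^{n/2}}\le\varepsilon(n,d,q,\gamma)$.

(b) $W=0$, $V\in L^\infty L^q$ with $n+3\le q<\infty$, and $\gamma=(2q-n)/(q+1)$.

For $n=3$ and $3<q<6$, part (a) allows every $\gamma>3$. Part (b) improves the exponent $2$ of [KX1].

**Theorem 3.** Let $n+3\le q<\infty$ and $1<\gamma<q-n$. For some finite $d$ there is a smooth solution on $[0,\infty)$, with $V=0$ and $W\in L^\infty L^q$, such that
$$0<\|u(t)\|\le Ce^{-t^\gamma/4}.$$
The same holds with $W=0$ and $V\in L^\infty L^q$ if $1<\gamma<(2q-n)/(q+1)$.

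Thus both exponents in Theorem 2 are optimal for $q\ge n+3$. The examples are vector-valued, and I do not claim optimality for $d=1$. The endpoint $W\in L^\infty L^n$ is not treated, nor is the range $n<q\le q_n$ for $n\ge4$.

### Method

We split the drift into three parts. Two are absorbed by tilting a linear Carleman weight, which is Wolff's idea [W]. For this we prove a strong-type form of his measure lemma. The third and most singular part is absorbed by a weight with many smoothed poles, placed where that part concentrates.

Adapting convexity to the coefficients and patching local parametrices follows [KT]. The Littlewood–Paley decomposition in time comes from [EV], and the use of the Appell transform from [EKPV]. Free continuation in time and averaging over centres come from [KX1].

## 2. Exponents and spaces

Points of $\mathbb R^{1+n}$ are written $z=(t,x)$, and balls are Euclidean. The symbol $\nabla$ acts in $x$ and $D$ acts in $z$. We write $\|\cdot\|_a$ for the norm of $L^a(\mathbb R^{1+n})$, and set $\langle U\rangle=|U|+|\nabla U|$.

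Call a pair $(r,q)$ with $r<\infty$ *admissible* if
$$\frac2r+\frac nq\le1\le\frac2r+\frac{n+1}q,\tag{2.1}$$
and either $\frac1r+\frac1q>\frac2{n+3}$ or $r=q=n+3$. Its *excess* is $\beta=1-2/r-n/q$. The pairs in Theorem 1 are exactly the admissible pairs with $\beta=0$.

We use the following splitting. Suppose that $(1/r,1/q)=\sum\theta_i(1/r_i,1/q_i)$ is a convex combination and $r,q<\infty$. Then $L^rL^q\subset\sum_i L^{r_i}L^{q_i}$. Indeed, if $\|f\|_{L^rL^q}=1$, then $|f|=\prod f_i^{\theta_i}\le\sum\theta_if_i$, where
$$f_i=\bigl(|f|/\|f(t)\|_{L^q}\bigr)^{q/q_i}\,\|f(t)\|_{L^q}^{r/r_i}.$$

For an admissible pair and all sufficiently large finite $s$, this gives
$$L^rL^q\subset L^2L^\infty+L^{n+3}L^{n+3}+L^sL^{(n+3)/2}.\tag{2.2}$$
The pair $(2,\infty)$ is trivial. For the others, check the three sides of the triangle of reciprocal exponents. One side is the right inequality in (2.1). Another follows from the left inequality, since $(n+3)/2\le n$. The third tends to $\frac1r+\frac1q\ge\frac2{n+3}$ as $s\to\infty$.

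Put $b_1=\frac{2(n+1)}{n-1}$, $b_2=\frac{2n}{n-2}$ and $p=\frac{2(n+3)}{n+1}$. Define
$$X=L^\infty L^2\cap L^2L^{b_1}\cap L^2L^{b_2},\qquad Y=L^1L^2+L^2L^{b_1'}+L^2L^{b_2'},$$
$$Z=L^2L^2+X,\qquad \mathcal V=L^\infty L^{n/2}+L^1L^\infty.$$
Then $L^\infty L^2\cap L^2H^1\subset X\subset L^pL^p$ and $L^{p'}L^{p'}\subset Y$. Hölder's inequality, the splitting and (2.1) give
$$\|Vg\|_Y\le\|V\|_{\mathcal V}\|g\|_X,\qquad \|Wg\|_Y\le\|W\|_{L^rL^q}\|g\|_2.\tag{2.3}$$

## 3. A strong-type form of Wolff's lemma

**Lemma 4.** Let $\rho\ge0$ be integrable with compact support in $\mathbb R^m$. There is a measurable family of sets $E_k\subset\mathbb R^m$, $k\in\mathbb R^m$, such that
$$\int_{E_k}e^{k\cdot x}\rho\,dx=2^{-m}\int e^{k\cdot x}\rho\,dx$$
and, for all $h\in L^2$,
$$\int\Bigl|\int_{E_k}h\,dx\Bigr|^2dk\le C_m\int|h|^2dx.$$
If $\rho$ depends measurably on parameters, so do the sets.

*Proof.* If $\rho=0$ a.e., take $E_k=\emptyset$. Otherwise, first let $m=1$. Let $\nu_k$ be the probability measure proportional to $e^{kx}\rho\,dx$, and put
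$$E_k=\{x:\tfrac14\le\nu_k(-\infty,x)\le\tfrac34\},\qquad J_x=\{k:x\in E_k\}.$$
Each $E_k$ is a compact interval with $\nu_k(E_k)=1/2$. If $J_x\ne\emptyset$, then $k\mapsto\nu_k(-\infty,x)$ decreases continuously from $1$ to $0$. So $J_x$ is also a nondegenerate compact interval.

Let $x\in E_k=[a,b]$ and $J_x=[a',b']$. Then
$$3\ge\frac{\nu_{b'}(b,\infty)}{\nu_{b'}(-\infty,x)}\ge e^{(b'-k)(b-x)}\frac{\nu_k(b,\infty)}{\nu_k(-\infty,x)}\ge\frac13e^{(b'-k)(b-x)}.$$
Thus $(b'-k)(b-x)\le c:=\log9$. Likewise $(k-a')(x-a)\le c$. It follows that
$$|J_x|\le\frac{c|E_k|}{(b-x)(x-a)},\qquad |E_k|\le\frac{c|J_x|}{(b'-k)(k-a')}.$$
Taking square roots and integrating,
$$\int_{E_k}|J_x|^{1/2}dx\le\pi\sqrt c\,|E_k|^{1/2},\qquad \int_{J_x}|E_k|^{1/2}dk\le\pi\sqrt c\,|J_x|^{1/2}.$$
Schur's test proves the case $m=1$.

For $m>1$, write $x=(x_1,x')$ and $k=(k_1,k')$. By induction, let $E'_{x_1,k'}$ be the sets for $\rho(x_1,\cdot)$. Let $I_{k',k_1}$ be the intervals for the density $x_1\mapsto\int e^{k'\cdot x'}\rho\,dx'$. Put
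$$E_k=\{x:x_1\in I_{k',k_1},\ x'\in E'_{x_1,k'}\}.$$
The mass identity follows from Fubini's theorem. For the $L^2$ bound, apply the case $m=1$ in $k_1$ with $k'$ fixed. Then apply the induction hypothesis in $k'$ with $x_1$ fixed. All the sets are defined by inequalities between integrals of $\rho$, which gives measurability. ∎

## 4. Linear weights

We use the resolvent estimate of Kenig–Ruiz–Sogge [KRS] and Gutiérrez [G]. If $\frac2{n+1}\le\frac1a-\frac1b\le\frac2n$, $\frac1a>\frac{n+1}{2n}$ and $\frac1b<\frac{n-1}{2n}$, then
$$\|(-\Delta-\zeta)^{-1}\|_{L^a\to L^b}\le C|\zeta|^{\frac n2(\frac1a-\frac1b)-1},\qquad\zeta\in\mathbb C\setminus[0,\infty).\tag{4.1}$$

**Lemma 5.** Let $\ell(t,x)$ be real and affine, with $|\nabla\ell|\le1$ and $\mu:=\ell_t+|\nabla\ell|^2\in[1/8,1]$. There is a right inverse $K_\ell$ of $P$, defined on compactly supported $f\in Y$, such that
$$\|e^\ell K_\ell f\|_X+\|e^\ell\nabla K_\ell f\|_Z\le C\|e^\ell f\|_Y,$$
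with $C$ independent of $\ell$. If $U\in L^\infty L^2$ has compact support and $PU\in Y$, then $K_\ell PU=U$.

*Proof.* With $k=\nabla\ell$, we have $e^\ell Pe^{-\ell}=P+2k\cdot\nabla-\mu$. The substitution $x\mapsto x+2kt$ preserves all our norms and reduces this operator to $P-\mu$.

Let $K$ be convolution in time with the spatial Fourier multipliers
$$K(t)=\operatorname{sgn}(t)\,1_{\{t(|\xi|^2-\mu)>0\}}\,e^{-t(|\xi|^2-\mu)}.$$
This is a right inverse of $P-\mu$, and it maps $L^1L^2$ to $L^\infty L^2$. The Fourier transform of $K(t)$ in time is $M(\tau)=(-\Delta-\mu+i\tau)^{-1}$.

Let $b,c\in\{b_1,b_2\}$. By (4.1) and Cauchy's estimates on discs of radius $|\tau|/2$,
$$\|\tau^lM^{(l)}(\tau)\|_{L^{c'}\to L^b}\le C,\qquad l=0,1,2.$$
Hence a smooth localization of $K$ to $|\tau|\approx2^j$ has a kernel of operator norm at most $C2^j(1+2^j|t|)^{-2}$. Let $\Pi_j$ be the Littlewood–Paley operators in time. The Littlewood–Paley inequality in mixed norms [BCP] and Minkowski's inequality, with $c'\le2\le b$, give
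$$\|Kf\|_{L^2L^b}^2\le C\sum_j\|K\Pi_jf\|_{L^2L^b}^2\le C\sum_j\|\Pi_jf\|_{L^2L^{c'}}^2\le C\|f\|_{L^2L^{c'}}^2.$$

Next let $Th(t)=K(t)h$. The product $K(t)K(s)$ equals $\operatorname{sgn}(t)K(t+s)$ if $ts>0$, and vanishes otherwise. So, with $\check f(s)=f(-s)$,
$$TT^*f=1_{t>0}K(1_{s<0}\check f)-1_{t<0}K(1_{s>0}\check f).$$
Therefore $T:L^2\to L^2L^b$ is bounded. Minkowski's inequality gives $K:L^1L^2\to L^2L^b$, and the bound for $T^*$ gives $K:L^2L^{b'}\to L^\infty L^2$. Altogether $K:Y\to X$ is bounded.

For the gradient, let $G$ be the forward solution operator of $P+1$. Then $g=Kf$ satisfies $g=Gf+(1+\mu)Gg$. Since $L^\infty L^2\cap L^2H^1\subset X$, the energy inequality gives $\|\nabla Gf\|_2\le C\|f\|_Y$. The kernel of $\nabla G$ is integrable on $\mathbb R^{1+n}$, so $\|\nabla Gg\|_X\le C\|g\|_X$.

Finally, the spatial Fourier transform shows that $P-\mu$ is injective on $L^\infty(\mathbb R;L^2)$. This gives the last assertion. ∎

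## 5. Weights adapted to the drift

Fix $1<m<\infty$ and put $\alpha=1/(2m)$.

**Lemma 6.** Let $\eta,\sigma\in(0,1)$. Let $\nu\ge0$ have compact support in $\mathbb R^{1+n}$, with $\|\nu\|_{L^mL^1}$ sufficiently small in terms of $n,m,\eta,\sigma$. Then there are smooth functions $\psi$ and $\kappa>0$ such that, for all unit vectors $e\in\mathbb R^n$ and all $z$,
$$\psi_{tt}+\nabla^2\psi(e,e)\ge\alpha^2\kappa^2,\qquad|D^2\psi|\le\kappa^2,\tag{5.1}$$
$$|D\psi|+\kappa\le\eta,\qquad|D^3\psi|+|D^4\psi|+|D\kappa|+|D^2\kappa|\le\eta\kappa^2,\tag{5.2}$$
$$\int_{B(z,1/\kappa(z))}\nu<\sigma.\tag{5.3}$$

*Proof.* Call a ball *heavy* if its radius is at least $1$ and its $\nu$-mass is at least $\sigma$. Successively choose disjoint heavy balls $B(z_i,\rho_i)$, $i\ge1$, each with radius at most twice the infimum of the radii still available. The process stops because $\nu$ is integrable. Every heavy ball of radius $\rho$ meets a chosen ball of radius at most $2\rho$.

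Add $z_0=0$ and a large radius $\rho_0$. For a large constant $A$, define
$$d_i(z)=(\rho_i^2+|z-z_i|^2)^{1/2},\qquad\psi=A\sum_{i\ge0}d_i^\alpha,\qquad\kappa^2=A\sum_{i\ge0}d_i^{\alpha-2}.$$
We have
$$D^2d_i^\alpha=\alpha d_i^{\alpha-2}\bigl(\mathrm{Id}-(2-\alpha)v\otimes v\bigr),\qquad v=(z-z_i)/d_i.$$
Since $|v|\le1$, its trace on any two-dimensional plane is at least $\alpha^2d_i^{\alpha-2}$, and its operator norm is at most $d_i^{\alpha-2}$. This proves (5.1).

For $i\ge1$ and $z'\in B(z_i,\rho_i)$, we have $1+|z-z'|\le3d_i(z)$. The balls are disjoint and heavy, so
$$\sum_{i\ge1}d_i(z)^{\alpha-1}\le\frac3\sigma\int(1+|t-t'|)^{\alpha-1}\nu(z')\,dz'\le\frac C\sigma\|\nu\|_{L^mL^1}.$$
The last step is Hölder's inequality, using $(1-\alpha)m'>1$. Therefore
$$|D\psi|+\kappa^2\le CA\bigl(\rho_0^{\alpha-1}+\sigma^{-1}\|\nu\|_{L^mL^1}\bigr).\tag{5.4}$$

Each derivative of a power of $d_i$ gains a factor $Cd_i^{-1}$, and $d_i^{-1}\le\min(1,A^{-1/2}\kappa)$. So the second inequality in (5.2) holds if $\kappa\le1$ and $A$ is large in terms of $n,\eta$. Fix such an $A>16$. By (5.4), the first inequality in (5.2) holds when $\rho_0$ is large and $\nu$ is small.

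If (5.3) failed, then $B(z,\rho)$ with $\rho=1/\kappa(z)$ would be heavy. Some $i$ would then have $d_i(z)\le4\rho$. This gives $\kappa(z)\ge A^{1/2}/(4\rho)>\kappa(z)$, a contradiction. ∎

By (5.2), $1/\kappa$ is $\eta$-Lipschitz. For small $\eta$, choose a maximal disjoint family of balls of the form $B(z,1/(4\kappa(z)))$ and dilate each by $4$. This gives a locally finite cover by balls $B_i$ of radii $1/\kappa_i$. We have $\kappa\approx\kappa_i$ on $2B_i$, and each $2B_i$ meets boundedly many $2B_j$.

Choose a measurable partition of $\mathbb R^{1+n}$ into sets $Q_i\subset B_i$. For $E=X,Y,Z$, put $\|f\|_{\ell^2E}^2=\sum_i\|1_{Q_i}f\|_E^2$. By Minkowski's inequality,
$$\|f\|_X\le C\|f\|_{\ell^2X},\qquad\|f\|_Z\le C\|f\|_{\ell^2Z},\qquad\|f\|_{\ell^2Y}\le C\|f\|_Y.\tag{5.5}$$

**Lemma 7.** Assume (5.1) and (5.2), with $\eta$ small in terms of $n,d,\alpha$. Let
$$\varphi=\lambda t+k\cdot x+\psi,\qquad(\lambda,k)\in\Omega:=\{|\lambda-\tfrac14|\le\eta,\ |k|\le\eta\}.$$
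If $U\in L^\infty L^2\cap L^2H^1$ has compact support and $PU\in Y$, then
$$\|e^\varphi U\|_{\ell^2X}+\|e^\varphi\nabla U\|_{\ell^2Z}\le C\|e^\varphi PU\|_{\ell^2Y},$$
where $C$ depends only on $n,d,\alpha$.

*Proof. Step 1: an $L^2$ estimate.* Write $P_\varphi=e^\varphi Pe^{-\varphi}=S+\mathcal A$, where
$$S=-\Delta-\mu,\qquad\mu=\varphi_t+|\nabla\varphi|^2,\qquad\mathcal A=\partial_t+2\nabla\varphi\cdot\nabla+\Delta\varphi.$$
The operator $S$ is symmetric and $\mathcal A$ is antisymmetric. For scalar $g\in C_c^\infty$, computing their commutator gives
$$\|P_\varphi g\|_2^2\ge\|Sg\|_2^2+\int\Bigl[4\nabla^2\psi(\nabla g,\overline{\nabla g})+(\mu_t+2\nabla\varphi\cdot\nabla\mu-\Delta^2\psi)|g|^2\Bigr].$$
Here $\mu=1/4+O(\eta)$, and the coefficient of $|g|^2$ is $\psi_{tt}+O(\eta\kappa^2)$.

Put $b=\alpha^2\kappa^2/2-\psi_{tt}$. By (5.1),
$$4\nabla^2\psi(\nabla g,\overline{\nabla g})+\psi_{tt}|g|^2\ge\tfrac12\alpha^2\kappa^2(4|\nabla g|^2+|g|^2)+b\,(4|\nabla g|^2-|g|^2).$$
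To control the last term, use
$$\int b\,(|\nabla g|^2-\mu|g|^2)=\operatorname{Re}\int(b\,Sg-\nabla b\cdot\nabla g)\,\bar g.$$
Since $|b|\le C\kappa^2\le C\eta\kappa$ and $|\nabla b|\le C\eta\kappa^2$, we get
$$\Bigl|\int b\,(4|\nabla g|^2-|g|^2)\Bigr|\le C\eta\bigl(\|Sg\|_2^2+\|\kappa\langle g\rangle\|_2^2\bigr).$$
For small $\eta$ it follows that $\|\kappa\langle g\rangle\|_2\le C\|P_\varphi g\|_2$.

Apply this to $\kappa^{-1/2}g$. By (5.2), $|[P_\varphi,\kappa^{-1/2}]g|\le C\eta\kappa^{1/2}\langle g\rangle$, which can be absorbed. With $g=e^\varphi U'$ we obtain
$$\|\kappa^{1/2}e^\varphi\langle U'\rangle\|_2\le C\|\kappa^{-1/2}e^\varphi PU'\|_2.\tag{5.6}$$
By mollification, this holds for all compactly supported $U'\in L^2H^1$ with $PU'\in L^2L^2$.

*Step 2: patching.* Put $f_i=1_{Q_i}PU$, $M_i=\|e^\varphi f_i\|_Y$ and $M^2=\sum M_i^2$. Only finitely many $f_i$ are nonzero.

Let $\ell_i$ be the affine Taylor polynomial of $\varphi$ at the centre of $B_i$. Then $|\varphi-\ell_i|\le C$ on $2B_i$. Choose cutoffs $\chi_i\in C_c^\infty(2B_i)$, with $0\le\chi_i\le1$ and $\chi_i=1$ on $B_i$, such that
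$$|[P,\chi_i]g|\le C\kappa_i1_{2B_i}\langle g\rangle.$$

Let $U_i=K_{\ell_i}f_i$. The time projection of $2B_i$ has length $4/\kappa_i\ge1$, so Lemma 5 gives
$$\|e^\varphi\langle U_i\rangle\|_{L^2(2B_i)}\le C\kappa_i^{-1/2}M_i.$$
The function $U'=U-\sum\chi_iU_i$ satisfies $PU'=-\sum[P,\chi_i]U_i$. So the right side of (5.6) is at most $CM$. Adding back $\sum\chi_iU_i$ gives
$$\|\kappa^{1/2}e^\varphi\langle U\rangle\|_2\le CM.$$

Now apply Lemma 5 to $\chi_iU$, measuring the commutator in $L^1L^2$:
$$\|1_{Q_i}e^\varphi U\|_X+\|1_{Q_i}e^\varphi\nabla U\|_Z\le C\sum_{j:\,B_j\cap2B_i\ne\emptyset}M_j+C\kappa_i^{1/2}\|e^\varphi\langle U\rangle\|_{L^2(2B_i)}.$$
Square and sum over $i$. ∎

## 6. The Carleman estimate with singular drift

**Proposition 8.** Fix finitely many admissible pairs $(r_j,q_j)$, and $\delta>0$. There are $\varepsilon,C>0$ with the following property. Let $U\in L^\infty L^2\cap L^2H^1$ have compact support, and suppose
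$$|PU|\le V|U|+W\langle U\rangle+F,\qquad W=\sum_jW_j,\qquad F\in L^1L^2,$$
with $\|V\|_{\mathcal V}+\sum_j\|W_j\|_{L^{r_j}L^{q_j}}\le\varepsilon$. Then there is a smooth real function $\varphi$ with $|D(\varphi-t/4)|\le\delta$ such that
$$\|e^\varphi U\|_{L^\infty L^2}\le C\|e^\varphi F\|_{L^1L^2}.$$

*Proof.* We may assume that $W$ has compact support. By (2.3), $PU\in Y$. By (2.2), for a fixed large $s$ we can write $W=W_a+W_b+W_c$ with nonnegative terms and
$$\|W_a\|_{L^2L^\infty}+\|W_b\|_{n+3}+\|W_c\|_{L^sL^{(n+3)/2}}\le C\varepsilon.$$

Take $m=2s/(n+3)>1$, and fix $\eta\le\delta/3$ small enough for Lemma 7. We will choose $\sigma$ next and $\varepsilon$ last. The constants below depend on neither.

Apply Lemma 6 to $\nu=W_c^{(n+3)/2}$. For $(\lambda,k)\in\Omega$ put $\varphi=\lambda t+k\cdot x+\psi$ and $M=\|e^\varphi PU\|_{\ell^2Y}<\infty$. By Lemma 7 and (5.5), $\|e^\varphi U\|_X\le CM$ and
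$$e^\varphi\langle U\rangle=h_0+h_1,\qquad\|h_0\|_2+\|h_1\|_{\ell^2X}+\|h_1\|_X\le CM.$$

*The potential and $W_c$.* By (2.3),
$$\|Ve^\varphi U\|_Y+\|W_ch_0\|_Y\le C\varepsilon M,$$
where we used $W_c\le W$. Since $1/p'=1/p+2/(n+3)$, Hölder's inequality on each $Q_i$ and (5.3) give
$$\|W_ch_1\|_{\ell^2Y}\le C\sigma^{2/(n+3)}M.$$

*The term $W_a$.* For each $k$, apply Lemma 4 to the density $t\mapsto\|(e^{k\cdot x+\psi}W_a\langle U\rangle)(t)\|$, with parameter $\lambda$. This gives intervals $I_{\lambda,k}$. Put
$$a(\lambda,k)=\int_{I_{\lambda,k}}\|W_a(t)\|_{L^\infty}\,dt.$$
Then $\int a^2\,d\lambda\le C\varepsilon^2$ for each $k$, and
$$\|e^\varphi W_a\langle U\rangle\|_{L^1L^2}=2\|1_{I_{\lambda,k}}W_a(h_0+h_1)\|_{L^1L^2}\le C(\varepsilon+a)M.$$

*The term $W_b$.* Apply Lemma 4 in $\mathbb R^{1+n}$ to the density $(e^\psi W_b\langle U\rangle)^{p'}$, with parameter $p'(\lambda,k)$. This density is integrable and does not depend on $(\lambda,k)$. We obtain sets $E_{\lambda,k}$. Put
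$$b(\lambda,k)=\int_{E_{\lambda,k}}W_b^{(n+3)/2}.$$
Then $\iint b^2\,d\lambda\,dk\le C\varepsilon^{n+3}$, and
$$\|e^\varphi W_b\langle U\rangle\|_{p'}\le C\|1_{E_{\lambda,k}}W_b(h_0+h_1)\|_{p'}\le C(\varepsilon+b^{2/(n+3)})M.$$

By Chebyshev's inequality, some $(\lambda,k)\in\Omega$ has both $a\le C\varepsilon$ and $b^{2/(n+3)}\le C\varepsilon$. For this choice, (5.5) and the bounds above give
$$M\le C(\varepsilon+\sigma^{2/(n+3)})M+C\|e^\varphi F\|_{L^1L^2}.$$
Choose $\sigma$ and then $\varepsilon$ small, and absorb the first term. ∎

## 7. Proofs of the lower bounds

**Proposition 9.** Fix finitely many admissible pairs $(r_j,q_j)$ with excesses $\beta_j$, and fix $0<\theta\le1/2$. Put $t_1=-4$, $t_2=-4+2\theta$ and $t_3=-2$. There are $\varepsilon,C>0$ with the following property. Let $N\ge1$, and let $u\in CL^2\cap L^2H^1$ on $[t_1,t_3]$ satisfy
$$|Pu|\le V|u|+W(N|u|+|\nabla u|),\qquad W=\sum_jW_j,$$
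with $\|V\|_{\mathcal V}\le\varepsilon$ and $\|W_j\|_{L^{r_j}L^{q_j}}\le\varepsilon N^{\beta_j}$. If $u(t_2)\ne0$, then $u(t_3)\ne0$ and
$$\log\frac{\|u(t_2)\|}{\|u(t_3)\|}\le\frac{25}\theta\log_+\frac{\|u(t_1)\|}{\|u(t_2)\|}+CN^2.$$

*Proof.* Put $\delta=\theta/1000$. Continue $u$ to $[-2,-1]$ by the free heat flow, with $V=W=0$ there.

*Step 1: energy.* Let $A\ge1$. On an interval $[a,a+\tau]$ with $\tau\le A/N^2$, put $\mathcal N=\|u\|_{L^\infty L^2}+\|\nabla u\|_2$. The Hölder and Gagliardo–Nirenberg inequalities give
$$\|W_ju\|_2\le C\tau^{\beta_j/2}\|W_j\|_{L^{r_j}L^{q_j}}\mathcal N,\qquad\iint V|u|^2\le C\|V\|_{\mathcal V}\mathcal N^2.\tag{7.1}$$
The energy identity is valid because $Pu\in Y\subset L^1L^2+L^2H^{-1}$. It yields
$$\mathcal N^2\le C\|u(a)\|^2+CA\varepsilon\mathcal N^2.$$
So $\mathcal N\le C_0\|u(a)\|$ when $A\varepsilon$ is small, with $C_0$ independent of $A$. Take $A$ large in terms of $\delta$ and iterate over at most $1+3N^2/A$ intervals. Then $G=|u|+|\nabla u|+W|u|$ satisfies
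$$\|G\|_{L^2([-4,-1]\times\mathbb R^n)}\le Ce^{\delta N^2}\|u(t_1)\|.\tag{7.2}$$

*Step 2: localization.* Let $\chi\in C_c^\infty(-4,-1)$ equal $1$ on $[-4+\theta,-2]$. Let $\zeta\in C_c^\infty(B(0,3N))$ equal $1$ on $B(0,2N)$, with $|\nabla\zeta|+|\Delta\zeta|\le C$. Both take values in $[0,1]$. For $x_0\in\mathbb R^n$, the function $\tilde u=\chi(t)\zeta(x-x_0)u$ satisfies the same inequality as $u$, with the additional term
$$F=|\chi'|\,\zeta(x-x_0)|u|+C\chi\,1_{\{2N\le|x-x_0|\le3N\}}G.$$

Use the Appell transform
$$t=-1/s,\qquad x=x_0+y/s,\qquad U(s,y)=\Gamma\,\tilde u(t,x),\qquad\Gamma=s^{-n/2}e^{-|y|^2/(4s)}.$$
It satisfies $PU=s^{-2}\Gamma P\tilde u$ and $\Gamma\nabla_x\tilde u=s\nabla_yU+yU/2$. We work in the region $1/4\le s\le1$, $|y|\le3N$, which contains the supports. There the change of variables alters mixed norms by bounded factors, and
$$|PU|\le CV|U|+CW(N|U|+|\nabla U|)+C\Gamma F.$$

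Now pass to the variables $(4N^2s,2Ny)$. The norm of the potential is unchanged, and the norm of the $j$th drift is multiplied by $(2N)^{-\beta_j}$. So Proposition 8 applies. In our region its weight equals $N^2s$ plus a constant, up to an error of at most $10\delta N^2$. Returning to $(t,x)$, we get
$$\|e^\Psi\tilde u\|_{L^\infty L^2}\le Ce^{20\delta N^2}\|e^\Psi F\|_{L^1L^2},\qquad\Psi=\frac{N^2-|x-x_0|^2/4}{|t|}-\frac{N^2}{|t_2|}.$$

*Step 3: removing the weight.* For $-4\le t\le-1$ we have:

- $\Psi\ge-1$ if $t=t_2$ and $|x-x_0|\le1$;
- $\Psi\le-\theta N^2/16$ if $t\le-4+\theta$ or $|x-x_0|\ge2N$;
- $\Psi\le3N^2/4$ everywhere.

Hence, with $B=B(x_0,3N)$,
$$\|u(t_2)\|_{L^2(B(x_0,1))}\le Ce^{20\delta N^2}\Bigl(e^{-\theta N^2/16}\|G\|_{L^2([-4,-1]\times B)}+e^{3N^2/4}\|u\|_{L^2([-2,-1]\times B)}\Bigr).$$
Take the $L^2$ norm in $x_0$. This costs a factor $CN^{n/2}\le Ce^{\delta N^2}$. Use (7.2), the contractivity of the heat flow, and $\theta/16-22\delta\ge\theta/25$. We obtain
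$$\|u(t_2)\|\le Ce^{-\theta N^2/25}\|u(t_1)\|+Ce^{N^2}\|u(t_3)\|.$$

The hypotheses remain true when $N$ is increased. Replace $N^2$ by
$$N^2+\frac{25}\theta\log_+\frac{2C\|u(t_1)\|}{\|u(t_2)\|},$$
and absorb the first term. ∎

**Proof of Theorem 1.** Here all $\beta_j=0$. Applying (7.1) and the energy identity on intervals where $\int\Lambda$ is small gives
$$\|u(t)\|\le C\exp\Bigl(C\int_s^t\Lambda\Bigr)\|u(s)\|,\qquad s\le t.\tag{7.3}$$

Put $k=\lceil(t_3-t_2)/H\rceil$ and $\tau_i=t_2+i(t_3-t_2)/k$ for $-1\le i\le k$. Then $\tau_{-1}\ge t_1$, and $\int\Lambda\le2\varepsilon$ over each $[\tau_{i-1},\tau_{i+1}]$. The coefficient norms are scale invariant. So Proposition 9, with $\theta=1/2$ and $N=1$, applies on each of these intervals after rescaling.

By induction, $u(\tau_i)\ne0$ for $0\le i\le k$, and the numbers
$$D_i=1+\log_+\frac{\|u(\tau_{i-1})\|}{\|u(\tau_i)\|}$$
satisfy $D_{i+1}\le CD_i$. Thus
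$$\log\frac{\|u(t_2)\|}{\|u(t_3)\|}\le\sum_{i=1}^kD_i\le(2C)^kD_0.$$
Bounding $D_0$ by (7.3) finishes the proof. ∎

**Proof of Theorem 2.** By continuity and Theorem 1, $u(t)\ne0$ for all $t$.

First choose an admissible pair $(r,q)$. If $q\ge n+3$, define $r$ by $2/r+(n+1)/q=1$, so that $\beta=1/q$. If $q_n<q<n+3$, take $1/r$ slightly larger than $2/(n+3)-1/q$. Then $\beta$ is slightly smaller than $\frac{n-1}{n+3}(1-q_n/q)$. In case (a) it therefore suffices to treat $\gamma=(1-n/q)/\beta$, and this number is at least $3$. In case (b), $\gamma>1$. Fix $\theta\le1/2$ with $26\theta^{\gamma-1}\le1/2$.

For $T\ge1$, rescale $[0,T]$ parabolically to $[-4,-2]$. We claim that Proposition 9 applies with $N^2=C_1T^\gamma$, for a large $C_1$ independent of $T$.

In case (a), the rescaled drift has $L^rL^q$ norm at most $CT^{(1-n/q)/2}\le\varepsilon N^\beta$. The rescaled $V_1$ is at most $CT$. Write $V_1|u|=(V_1/N)\,N|u|$, and treat $V_1/N$ as a second drift with the admissible pair $(2,\infty)$. Its norm is at most $CT/N\le\varepsilon$.

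In case (b), treat the rescaled $V/N$ as a drift in the same way. Its $L^rL^q$ norm is at most $CT^{1-n/(2q)}/N\le\varepsilon N^{1/q}$. This proves the claim.

Consequently $E(T)=\log_+(\|u(0)\|/\|u(T)\|)$ satisfies $E(T)\le\frac{26}\theta E(\theta T)+CT^\gamma$. By the choice of $\theta$,
$$\frac{E(T)}{T^\gamma}\le\frac12\,\frac{E(\theta T)}{(\theta T)^\gamma}+C,\qquad T\ge1.$$
Since $E$ is bounded on $[0,1]$, iteration gives $E(T)\le CT^\gamma$ for $T\ge1$. ∎

## 8. Optimality of the exponents

As in Meshkov's construction [M], we pass from one wave to another using cutoffs. To make the coefficient small in $L^q$, we concentrate the resulting error near thin tubes. We first build a block containing one tube.

Write $x=(x_1,x')$. In this section $r=|x'|$.

**Lemma 10.** For large $R$, put $L=R^{3/2}$ and $\sigma=R^{-1/2}$. There is $g=g_R\in C_c^\infty(\{|z|<L\};\mathbb C^5)$ with the following properties, where $C$ depends only on $n$.

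1. $|(\nabla+k)g|\ge|g|/2$ for every $k\in\mathbb R^n$.
2. $e^t\langle g\rangle\le C$ everywhere, and $e^t|g|\ge e^{-R/100}$ for $|z|\le L/1000$.
3. $|Pg|\le\omega|g|+e^{-t-R/20}$, where $\omega=CR^{-1}(1+\sigma r/\log R)^{-2}1_{\{|z|<L\}}$.

*Proof.* Put $T=R^2$ and
$$\Theta(t,x_1)=-t-\frac{t^2}{T-t}-\frac{x_1^2}{4(T+t)}.$$
For $|(t,x_1)|\le3L$ we have $\Theta_t=-1+O(\sigma)$, $\Theta_{x_1}=O(\sigma)$ and $D^2\Theta=O(R^{-2})$. All estimates below are for $|z|\le L$.

*The inner wave.* Take each lattice point $Rj$, $j\in\mathbb Z^2$, with $|Rj|\le2L$. Let $\Theta_j$ be the affine Taylor polynomial of $\Theta$ there, with slopes $a_j$ in $t$ and $b_j$ in $x_1$. Put $\xi_j=(b_j^2-a_j)^{1/2}=1+O(\sigma)$. Then
$$\exp\bigl(\Theta_j+i\xi_j(x_1+2b_jt)\bigr)$$
solves the heat equation. Multiply it by $\chi((t,x_1)/R-j)$, where $\chi\in C_c^\infty((-1,1)^2)$ is real and equals $1$ on $[-\frac12,\frac12]^2$.

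Sum these products over each of the four classes of $j$ modulo $2\mathbb Z^2$. The supports within a class are disjoint. We obtain a $\mathbb C^4$-valued function $v(t,x_1)$ with $|v|\approx e^\Theta$, $|\nabla v|\le C|v|$ and $|Pv|\le CR^{-1}|v|$. Set
$$g_1=v\exp\bigl(-3\sqrt{1+\sigma^2r^2}\bigr).$$
Then $|g_1|\approx e^{\Theta-3\sigma r}$ and $|Pg_1|\le CR^{-1}|g_1|$.

*The outer wave.* Let $\zeta=\sqrt{1+\sigma^2}+i\sigma$, so that $\operatorname{Re}\zeta^2=1$. The functions
$$f(t,r)=\frac1{\sqrt{1-t/T}}\exp\frac{r^2/(4T)+i\zeta r-\zeta^2t}{1-t/T},\qquad h(t,x_1)=\frac{e^{-x_1^2/(4(T+t))}}{\sqrt{1+t/T}}$$
solve the one-dimensional heat equation. Since $r/T\le\sigma$,
$$|fh|\approx\exp\Bigl(\Theta+\frac{r^2/(4T)-\sigma r}{1-t/T}\Bigr),\qquad ce^{\Theta-2\sigma r}\le|fh|\le Ce^{\Theta-\sigma r/2}.$$
Let $\chi_1$ be smooth and real, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set
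$$g_2=R^{-1}\chi_1(\sigma r)(\sigma r)^{1-n/2}fh.$$

For $\sigma r\le2$ we have $|Pg_2|\le CR^{-1}e^\Theta\le CR^{-1}|g_1|$. For $\sigma r\ge2$, the formula for the radial Laplacian in $\mathbb R^{n-1}$ gives
$$Pg_2=\frac{(n-2)(n-4)}{4r^2}\,g_2.$$
For $\sigma r\ge2\log R$ the outer wave dominates:
$$|g_1|\le CR(\sigma r)^{n/2}e^{-\sigma r}|g_2|\le C(\sigma r)^{-2}|g_2|.$$
Together these bounds show that $\tilde g=(g_1,g_2)$ satisfies $|P\tilde g|\le\omega|\tilde g|$.

*The final cutoff.* The bounds on $g_1$ and $g_2$ also give
$$c\exp(-2|z|^2/T-3\sigma|z|)\le e^t|\tilde g|\le e^t\langle\tilde g\rangle\le Ce^{-|z|^2/(5T)}.$$
Let $g$ be $\tilde g$ times a cutoff at scale $L$ that equals $1$ for $|z|\le L/2$. Since $L^2/T=\sigma L=R$, property 2 follows. The cutoff error is at most $CL^{-1}e^{-t-R/20}$, which gives property 3.

Each component of $g$ is a sum of disjointly supported terms $ae^{iS}$, with $a$ and $S$ real and $|\nabla S|\ge1/2$. This gives property 1. ∎

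Since $2q>n-1$, for every $t$ we have
$$\int\omega(t,x)^q\,dx\le CR^{-q}L(\sigma^{-1}\log R)^{n-1}=CR^{1+n/2-q}(\log R)^{n-1}.\tag{8.1}$$

**Proof of Theorem 3.** We arrange blocks so that $|u|$ follows a prescribed profile $e^\phi$.

*The profile.* For $z\ne0$, define $\rho(z)>0$ by
$$t^2\rho^{-2}+|x|^2\rho^{-\gamma-1}=1.$$
This function is smooth. It is homogeneous of degree $1$ under the dilations $(t,x)\mapsto(\lambda t,\lambda^{(\gamma+1)/2}x)$. With a small constant $\eta>0$, put
$$\phi=-\rho^\gamma,\qquad N^2=|\nabla\phi|^2-\phi_t,\qquad R=\eta\rho^{\gamma/2}.$$
We have $\phi_t<0$ for $t>0$, and $\nabla\phi\ne0$ for $x\ne0$. By homogeneity and compactness, $N^2\approx\rho^{\gamma-1}$ for $t\ge0$. We work in $t\ge t_0$ with $t_0$ large. Since $\rho\ge t$, $R$ is large there.

*The blocks.* Given a centre $z_j=(t_j,x_j)$, let $\rho_j,N_j,R_j,k_j$ be the values of $\rho,N,R,\nabla\phi$ at $z_j$. Set
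$$s=N_j^2(t-t_j),\qquad y=N_j\bigl(x-x_j+2k_j(t-t_j)\bigr),$$
$$u_j=e^{\ell_j}g_{R_j}(s,y),\qquad\ell_j=\phi(z_j)+k_j\cdot(x-x_j)+|k_j|^2(t-t_j).$$
Then $Pu_j=N_j^2e^{\ell_j}(Pg_{R_j})(s,y)$. Property 1 gives $|\nabla u_j|\ge N_j|u_j|/2$.

The function $\ell_j-s$ is the affine Taylor polynomial of $\phi$ at $z_j$. By homogeneity, the Hessian of $\phi$ in the variables $(s,y)$ is $O(\rho_j^{-\gamma})$ on the ellipsoid $\mathcal B_j=\{|(s,y)|<R_j^{3/2}\}$. So, for small $\eta$,
$$|\phi-(\ell_j-s)|\le C\eta^2R_j\le R_j/1000\quad\text{on }\mathcal B_j.\tag{8.2}$$
On $\mathcal B_j$, the ratios $R/R_j$ and $N/N_j$ tend uniformly to $1$ as $t_0\to\infty$.

*The centres.* Dilate the shell $\{2^i\le\rho<2^{i+1},\ t\ge t_0\}$ to unit size. Ellipsoids centred in it become comparable to balls of radius $2^{-i\gamma/4}$. In the dilated shell, choose as centres a maximal $c2^{-i\gamma/4}$-separated set, with $c$ small. Doing this for every shell has three consequences:

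- The cores $\{|(s,y)|\le R_j^{3/2}/1000\}$ cover $\{t\ge t_0\}$.
- Each $\mathcal B_j$ meets a bounded number of the others.
- Each time slice meets $O(2^{in\gamma/4})=O(R^{n/2})$ ellipsoids from the $i$th shell.

Colour the ellipsoids with finitely many colours so that those of the same colour are disjoint. Sum the $u_j$ of each colour, and let $u$ be the vector formed by these sums. Then $|u|^2=\sum_j|u_j|^2$, and likewise for $\nabla u$ and $Pu$.

*The estimates.* Lemma 10 and (8.2) give
$$|u|\ge e^{\phi-R/50},\qquad|\nabla u|\ge cN|u|,\qquad\langle u\rangle\le CNe^{\phi+R}\le Ce^{-\rho^\gamma/2}.$$
Let $\omega_j$ be the function $\omega$ of the $j$th block, evaluated at $(s,y)$. Property 3 gives
$$|Pu|\le CN^2\sum_j\omega_j|u_j|+CN^2e^{\phi-R/25}\le N^2\Phi|u|,\qquad\Phi=C\sum_j\omega_j+Ce^{-R/50}.$$
Thus $u$ is a solution with $(V,W)=(0,CN\Phi)$. It is also a solution with $(V,W)=(N^2\Phi,0)$.

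It remains to bound $\int(N^a\Phi)^q\,dx$ uniformly in $t$, for $a=1$ and $a=2$. The term $e^{-R/50}$ decays faster than every power of $\rho$, so its contribution is bounded. By (8.1) and bounded overlap, the blocks from a shell of size $\rho$ contribute at most
$$CN^{aq-n}R^{n+1-q}(\log R)^{n-1}.$$
Up to constants and the logarithm, this equals
$$\rho^{(\gamma-(q-n))/2}\quad(a=1),\qquad\rho^{(\gamma(q+1)-(2q-n))/2}\quad(a=2).$$
Under the respective hypotheses on $\gamma$, these terms are summable over dyadic $\rho$.

Finally, $\rho\ge\max(t,|x|^{2/(\gamma+1)})$. Hence $u$ lies in the energy class, and $0<\|u(t)\|\le Ce^{-t^\gamma/4}$. Translating time by $t_0$ completes the proof. ∎

## References

[AN] S. Agmon, L. Nirenberg, *Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space*, Comm. Pure Appl. Math. 20 (1967).

[BCP] A. Benedek, A. P. Calderón, R. Panzone, *Convolution operators on Banach space valued functions*, Proc. Nat. Acad. Sci. USA 48 (1962).

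[EKPV] L. Escauriaza, C. Kenig, G. Ponce, L. Vega, *Hardy's uncertainty principle, convexity and Schrödinger evolutions*, J. Eur. Math. Soc. 10 (2008).

[EV] L. Escauriaza, L. Vega, *Carleman inequalities and the heat operator II*, Indiana Univ. Math. J. 50 (2001).

[G] S. Gutiérrez, *Non trivial $L^q$ solutions to the Ginzburg–Landau equation*, Math. Ann. 328 (2004).

[K] I. Kukavica, *Backward uniqueness for solutions of linear parabolic equations*, Proc. Amer. Math. Soc. 132 (2004).

[KL] I. Kukavica, Q. Le, *On quantitative uniqueness for parabolic equations*, arXiv:2107.11698.

[KRS] C. Kenig, A. Ruiz, C. Sogge, *Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators*, Duke Math. J. 55 (1987).

[KT] H. Koch, D. Tataru, *Carleman estimates and unique continuation for second order parabolic equations with nonsmooth coefficients*, Comm. Partial Differential Equations 34 (2009); arXiv:0704.1349.

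[KX1] I. Kukavica, Q. Xu, *Quantitative decay for linear parabolic equations*, arXiv:2609.30630.

[KX2] I. Kukavica, Q. Xu, *Quantitative parabolic decay with bounded drift*, arXiv:2610.02685.

[M] V. Z. Meshkov, *On the possible rate of decay at infinity of solutions of second order partial differential equations*, Math. USSR Sb. 72 (1992).

[MD] C. Miles, C. Doering, *Diffusion-limited mixing by incompressible flows*, Nonlinearity 31 (2018).

[R] K. Rowan, *Superexponential dissipation enhancement on $\mathbb T^d$*, arXiv:2509.02081.

[W] T. Wolff, *A property of measures in $\mathbb R^N$ and an application to unique continuation*, Geom. Funct. Anal. 2 (1992).
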